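\documentclass[12pt,reqno]{amsart}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\crr}{\mathcal{R}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\grid}{\llbracket 0,T\rrbracket}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Compensated weighted sums]{An elementary proof of the limit theorem for compensated weighted sums}
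\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compensated weighted sums, fractional Brownian motion, stable convergence, controlled paths, Wick's formula, rectangle rule.}

\begin{abstract}
Y.~Liu has shown that compensated weighted sums of a fractional Brownian motion with Hurst parameter $H<1/2$ converge stably to a Wiener integral, at the rate $(1/n)^{H+1/2}$. We give a short proof of this theorem and of the accompanying $L_p$ estimate, under the original assumptions. We read the sum locally as the error of the rectangle rule for a polynomial of the driving path, and derive one covariance inequality from Wick's formula. The inequality gives the rate and also shows that the nonlinear terms disappear in the limit, so that only a Gaussian sum remains. No Malliavin calculus is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{section.intro}

Let $t_k=kT/n$, and attach a random variable $h^{(n)}_k$ to each cell $[t_k,t_{k+1}]$. When the sum of these variables obeys a central limit theorem, one would like to know what becomes of it after random weights are inserted, that is, how $\sum_{k}z_{t_k}h^{(n)}_k$ behaves for a given process $z$. Such sums govern the error of numerical schemes (see e.g.\ \cite{LT19}) and the fluctuations of power variations (see e.g.\ \cite{LW,NNT}). Their limits have been found by Malliavin calculus \cite{NNP,NNT}, by fractional calculus \cite{CNP} and by rough path techniques \cite{LT20}.

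This paper is about the compensated weighted sum introduced by Liu \cite{Liu}:
\begin{equation}\label{e.cws}
\sum_{k=0}^{n-1}\sum_{j=1}^{\ell}z^{(j-1)}_{t_k}\int_{t_k}^{t_{k+1}}x^j_{t_ku}\,du,
\qquad x^j_{su}:=\frac{(x_u-x_s)^j}{j!}.
\end{equation}
Here $x$ is a fractional Brownian motion (fBm) with Hurst parameter $H<1/2$, and the weight $(z,z',\dots,z^{(\ell-1)})$ is controlled by $x$ in the sense of Definition~\ref{def.control}. The difficulty is that \eqref{e.cws} is much smaller than its parts. The part with $j=2$, for instance, is typically of order $(1/n)^{2H}$, while the whole sum is of order $(1/n)^{H+1/2}$. The main result of \cite{Liu} is the following; Theorem~\ref{thm.main} gives the full statement, including the moment estimate.

\begin{theorem}[Liu]\label{thm.intro}
If $\ell H>1/2$, then the sum \eqref{e.cws}, multiplied by $n^{H+1/2}$, converges stably to $c_H^{1/2}T^{H+1/2}\int_0^Tz_u\,dW_u$. Here $W$ is an independent Brownian motion, and the constant $c_H>0$ depends only on $H$.
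\end{theorem}

The proof in \cite{Liu}, which is the only one we know of, first reduces the problem to monomial weights. It expands the monomial sums in Hermite polynomials and multiple Skorohod integrals, exhibits the cancellations, and estimates the other terms case by case \cite[Lemma~3.3]{Liu}. The surviving Skorohod-type sums are then shown to converge by smart path interpolation and repeated integration by parts \cite[Theorem~3.1]{Liu}. These two results make up most of the argument.

We need neither of them, for the following reasons. First, the binomial formula turns a monomial sum into the error of the rectangle rule for the function $u\mapsto x^j_{su}$. If the sum is kept in this form, no cancellation has to be looked for. Second, by Wick's formula the covariance of two such errors over non-overlapping intervals is $O(n^{-2})$, even after multiplication by a polynomial in $x$ (Lemma~\ref{lem.cov}). Third, this one inequality gives both the moment estimate and an asymptotic orthogonality which survives the insertion of arbitrary random weights. Because of that orthogonality, the terms of degree $j\ge2$ can be discarded in $L_2$ without identifying their limits. The term of degree one is Gaussian, and its limit is read off from its covariance.

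Two ingredients come from earlier work. The reduction to monomials by a discrete sewing lemma, followed by freezing the weights on a coarse partition, is the method of Liu and Tindel \cite{LT20}, and we use it as in \cite{Liu}. Bounding a quadrature error through the mixed time derivative of a two-point function is also a known device. Altmeyer \cite[Section~2]{Alt}, following work of Ganychenko on Markov processes, uses it to obtain $L_2$ rates for $\int f(x_u)\,du$; related rates are obtained by stochastic sewing in \cite{BDG}. What we add is the use of this device with a polynomial multiplier, which lets it replace the limit theorem for the nonlinear terms.

As in \cite{Liu}, the theorem yields the asymptotic error of Riemann sums for a controlled path; see Theorem~\ref{thm.integral}. It is also applied in \cite[Section~4]{Liu} to the Euler method for additive differential equations, and we do not repeat that application.

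Section~\ref{section.prelim} collects the definitions and standard facts and proves the covariance inequality. Section~\ref{section.lim} treats the monomial sums and then general weights.

\subsection{Notation}
We fix $T>0$ and $H\in(0,1/2)$. The process $x$ is a continuous centered Gaussian process on $(\Omega,\cf,P)$ with
\[
\mE[x_sx_t]=\tfrac12\big(|s|^{2H}+|t|^{2H}-|t-s|^{2H}\big),
\]
and $\cf^x$ is the $\sigma$-field it generates. We write $|\cdot|_{L_p}$ for the norm of $L_p(\Omega)$. Constants $K$ may vary between lines, but never depend on $n$, on time variables or on partitions.

Put $\Delta=T/n$ and $\grid=\{t_0,\dots,t_n\}$, and let $\la(s)$ be the smallest point of $\grid$ that is not less than $s$. For a continuous path $Y$ and $0\le s\le t\le T$, the error of the rectangle rule is
\[
Q_{st}(Y)=\sum_{s\le t_k<t}\int_{t_k}^{t_{k+1}}(Y_u-Y_{t_k})\,du .
\]
It is linear in $Y$ and vanishes on constant paths. Moreover $Q_{st}=Q_{su}+Q_{ut}$ for $s\le u\le t$, and $Q_{st}=Q_{\la(s)\la(t)}$.

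\section{Preliminary results}\label{section.prelim}

\subsection{Elements of rough paths}
Controlled paths are due to Gubinelli \cite{Gub}. We use the version in \cite[Definition~2.1]{Liu}, which does not require adaptedness.

\begin{Def}\label{def.control}
Let $\bfz=(z^{(0)},\dots,z^{(\ell-1)})$ be continuous real processes on $[0,T]$, with $z=z^{(0)}$ and $z'=z^{(1)}$. For $s<t$ and $0\le k<\ell$ set
\begin{equation}\label{e.r}
r^{(k)}_{st}=z^{(k)}_t-\sum_{i=0}^{\ell-k-1}z^{(k+i)}_sx^i_{st}.
\end{equation}
Let $\al\in(0,1)$. We say that $\bfz$ is \emph{controlled by $(x,\ell,\al)$ in $L_p$} if $|z^{(k)}_0|_{L_p}\le K$ and $|r^{(k)}_{st}|_{L_p}\le K(t-s)^{(\ell-k)\al}$ for all $k,s,t$. It is \emph{controlled by $(x,\ell,\al)$ almost surely} if each $\ep>0$ admits a finite random variable $G$ such that, almost surely, $|r^{(k)}_{st}|\le G(t-s)^{(\ell-k)\al-\ep}$ for all $k,s,t$.
\end{Def}

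Suppose that $\al\le H$ and that $\bfz$ is controlled by $(x,\ell,\al)$ in every $L_p$. Then \eqref{e.r} and H\"older's inequality, used first with $s=0$ and then with general $s$, give
\begin{equation}\label{e.zreg}
|z^{(k)}_t|_{L_p}\le K,\qquad |z^{(k)}_t-z^{(k)}_s|_{L_p}\le K|t-s|^{\al}.
\end{equation}

The next statement is the usual discrete sewing lemma (see e.g.\ \cite{LT19}).

\begin{lemma}\label{lem.sew}
Let $\theta>1$, and let $R_{st}\in L_p$ be given for $s<t$ in $\grid$. Assume that $R_{t_kt_{k+1}}=0$ for all $k$, and that $|R_{st}-R_{su}-R_{ut}|_{L_p}\le C(t-s)^\theta$ for all $s<u<t$ in $\grid$. Then $|R_{st}|_{L_p}\le C'(t-s)^\theta$, where $C'=C/(1-(2/3)^{\theta-1})$.
\end{lemma}

\begin{proof}
We use induction on the number of cells in $[s,t]$. If there are at least two, choose $u\in\grid$ so that $u-s$ and $t-u$ are both at most $\frac23(t-s)$. Then
\[
|R_{st}|_{L_p}\le C'\big((u-s)^\theta+(t-u)^\theta\big)+C(t-s)^\theta
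\le\big(C'(2/3)^{\theta-1}+C\big)(t-s)^\theta=C'(t-s)^\theta.\qedhere
\]
\end{proof}

\subsection{Elements of Gaussian analysis}
A \emph{monomial} is a product $F=x_{w_1}\cdots x_{w_N}$ with $N\ge0$ and $w_1,\dots,w_N\in[0,T]$. We use three textbook facts; see \cite[Chapters 1, 2 and 5]{Jan}.

\begin{itemize}
\item[(a)] \emph{Wick's formula.} The expectation of a product of centered jointly Gaussian variables is the sum, over all pairings of the factors, of the products of the covariances of the pairs.
\item[(b)] \emph{Hypercontractivity.} If $X$ is an $L_2$-limit of polynomials of degree at most $j$ in the values of $x$, then $|X|_{L_p}\le K_{j,p}|X|_{L_2}$ for every $p\in[1,\infty)$.
\item[(c)] \emph{Density.} The monomials span a dense subspace of $L_2(\Omega,\cf^x,P)$.
\end{itemize}

\begin{lemma}\label{lem.weak}
Let $X_n$ be $\cf^x$-measurable and bounded in $L_2$, and suppose that $\mE[FX_n]\to0$ for every monomial $F$. Then $\mE[F_nX_n]\to0$ for every sequence $F_n$ that converges in $L_2(\Omega,\cf,P)$.
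\end{lemma}

\begin{proof}
Since $X_n$ is bounded in $L_2$, we may replace $F_n$ by its limit $F$. We may then replace $F$ by $\mE[F\,|\,\cf^x]$, and (c) applies.
\end{proof}

Throughout, $W$ is a standard Brownian motion defined on a product extension of $(\Omega,\cf,P)$ and independent of $\cf$. Random vectors $X_n$ converge \emph{stably} to $X$ if $(X_n,Z)\to(X,Z)$ in law for every $\cf$-measurable random vector $Z$ (see e.g.\ \cite{JP}). This implies $\cf^x$-stable convergence, which is the notion used in \cite{Liu}.

\subsection{A covariance lemma}
The following inequality is the main estimate of the paper.

\begin{lemma}\label{lem.cov}
Let $F=x_{w_1}\cdots x_{w_N}$ be a monomial, and let $i,j\in\NN$ and $a,b\in[0,T]$. For all $s\le t\le s'\le t'$ in $\grid$ we have
\begin{equation}\label{e.cov}
\big|\mE\big[F\,Q_{st}(x^i_{a\cdot})\,Q_{s't'}(x^j_{b\cdot})\big]\big|\le K\Delta^2(t-s)^{2H},
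\end{equation}
where $K$ depends only on $H,T,N,i,j$.
\end{lemma}

\begin{proof}
Set $\Gamma(u,v)=\mE[Fx^i_{au}x^j_{bv}]$. By Wick's formula, $\Gamma(u,v)$ is a polynomial, depending only on $N,i,j$, in the bounded quantities $|y-y'|^{2H}$, where $y$ and $y'$ run through $u,v,0,a,b,w_1,\dots,w_N$. Put
\[
S=\{t,0,a,b,w_1,\dots,w_N\},\qquad \omega(y)=\sum_{w\in S}|y-w|^{2H-1},
\]
and let $u<t<v$ with $u,v\notin S$. Each of the above quantities has $u$-derivative at most $\omega(u)$ and $v$-derivative at most $\omega(v)$ in absolute value. For $(v-u)^{2H}$ this holds because $v-u$ exceeds both $t-u$ and $v-t$. Only $(v-u)^{2H}$ has a nonzero mixed derivative. The chain rule therefore gives
\[
|\partial_u\partial_v\Gamma(u,v)|\le K\big((v-u)^{2H-2}+\omega(u)\omega(v)\big).
\]
We have $\int_I\omega\le K|I|^{2H}$ for every interval $I$, and $\int_t^\infty(v-u)^{2H-2}dv=(t-u)^{2H-1}/(1-2H)$. Hence
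\begin{equation}\label{e.mixed}
\int_s^t\!\!\int_t^T|\partial_u\partial_v\Gamma|\,dv\,du\le K(t-s)^{2H}.
\end{equation}

Now take cells $I=[t_k,t_{k+1}]\subset[s,t]$ and $J=[t_{k'},t_{k'+1}]\subset[s',t']$. Their contribution to the expectation in \eqref{e.cov} is
\[
\int_I\!\int_J\big(\Gamma(u,v)-\Gamma(t_k,v)-\Gamma(u,t_{k'})+\Gamma(t_k,t_{k'})\big)\,dv\,du .
\]
On $I\times J$ the function $\Gamma$ is continuous, and it is smooth off the finitely many lines $u\in S$, $v\in S$. Cutting along these lines, we see that the integrand is at most $\iint_{I\times J}|\partial_u\partial_v\Gamma|$ in absolute value. So the contribution is at most $\Delta^2\iint_{I\times J}|\partial_u\partial_v\Gamma|$. Summing over $I$ and $J$ and using \eqref{e.mixed} proves \eqref{e.cov}.
\end{proof}

\section{Limit theorem for compensated weighted sums}\label{section.lim}

Section~\ref{section.mono} draws the consequences of Lemma~\ref{lem.cov} for monomial weights. Section~\ref{section.general} passes to controlled weights.

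\subsection{Monomial sums}\label{section.mono}
For $j\in\NN$ and $0\le s\le t\le T$ define
\[
\ce^x_j(s,t)=Q_{st}\big(x^j_{\la(s)\cdot}\big).
\]
Then $\ce^x_j(s,t)=\ce^x_j(\la(s),\la(t))$ and $\ce^x_1(s,t)=Q_{st}(x)$. These are the monomial compensated sums of \cite{Liu}, since $x^j_{su}-x^j_{st_k}=\sum_{i=1}^jx^{j-i}_{st_k}x^i_{t_ku}$ by the binomial formula.

\begin{lemma}\label{lem.mono}
Let $i,j\in\NN$.

\noindent{\rm(i)} For every $p\ge1$ and all $s<t$ in $\grid$,
\begin{equation}\label{e.mono}
|\ce^x_j(s,t)|_{L_p}\le K(1/n)^{H+1/2}(t-s)^{1/2+(j-1)H}.
\end{equation}

\noindent{\rm(ii)} If $0\le s<t\le s'<t'\le T$ are fixed and $F_n$ converges in $L_2$, then
\[
\lim_{n\to\infty}n^{2H+1}\,\mE\big[F_n\,\ce^x_i(s,t)\,\ce^x_j(s',t')\big]=0 .
\]
\end{lemma}

\begin{proof}
(i) Let $m=(t-s)/\Delta$. By self-similarity and stationarity of the increments, $\ce^x_j(s,t)$ has the law of $(t-s)^{1+jH}\sum_{k=0}^{m-1}\xi_k$, where
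\[
\xi_k=\int_{k/m}^{(k+1)/m}\big(x^j_{0u}-x^j_{0,k/m}\big)\,du
\]
is built from an fBm on $[0,1]$. H\"older's inequality gives $|x^j_{0u}-x^j_{0v}|_{L_2}\le K|u-v|^H$ on $[0,1]$, so $\mE[\xi_k^2]\le Km^{-2-2H}$. Lemma~\ref{lem.cov}, with $T=1$, $n=m$ and $F=1$, gives the same bound for $|\mE[\xi_k\sum_{k'>k}\xi_{k'}]|$. Summing over $k$ yields $|\sum_k\xi_k|_{L_2}\le Km^{-H-1/2}$. This is \eqref{e.mono} for $p=2$, and hypercontractivity extends it to all $p$.

(ii) The variables $X_n=n^{2H+1}\ce^x_i(s,t)\ce^x_j(s',t')$ are bounded in $L_2$, by (i) with $p=4$. For a monomial $F$, Lemma~\ref{lem.cov} gives $|\mE[FX_n]|\le Kn^{2H-1}\to0$. Now apply Lemma~\ref{lem.weak}.
\end{proof}

Only the sum of degree one needs a limit theorem. The constant in it is that of \cite{Liu}: with $x$ a two-sided fBm,
\begin{equation}\label{e.ch}
c_H=\sum_{k\in\ZZ}\mu(k),\qquad \mu(k)=\int_0^1\!\!\int_0^1\mE\big[(x_{k+v}-x_k)\,x_w\big]\,dv\,dw .
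\end{equation}
Since $\partial_u\partial_v\mE[x_ux_v]=H(2H-1)|u-v|^{2H-2}$ for $u\ne v$, we have $\mu(k)=O(|k|^{2H-2})$, and the series converges absolutely.

\begin{lemma}\label{lem.gauss}
We have $c_H>0$. Put $\kappa=c_H^{1/2}T^{H+1/2}$. For any fixed $0=u_0<\dots<u_M=T$,
\[
Y_n:=\big(n^{H+1/2}Q_{u_lu_{l+1}}(x)\big)_{0\le l<M}\ \longrightarrow\ Y:=\big(\kappa(W_{u_{l+1}}-W_{u_l})\big)_{0\le l<M}\qquad\text{stably}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Positivity of $c_H$.} Let $\phi(y)=|y|^{2H}/2$ and $q(y)=\int_0^1(\phi(y+v)-\phi(y))\,dv$. The covariance formula for $x$ gives $\mu(k)=q(k)-\int_{k-1}^kq(y)\,dy$. We sum this over $-N\le k<N$. As $\phi$ is even,
\[
\int_{-N-1}^{N-1}q(y)\,dy=\int_0^1\!\!\int_0^v\big(\phi(N-1+y)-\phi(N+1-y)\big)\,dy\,dv=O(N^{2H-1}),
\]
while $\sum_{k=-N}^{N-1}q(k)=\int_{-N}^N\phi-\sum_{k=-N}^{N-1}\phi(k)$. Letting $N\to\infty$ we obtain
\[
c_H=\sum_{k=0}^\infty\Big(\int_k^{k+1}y^{2H}dy-\frac{k^{2H}+(k+1)^{2H}}2\Big).
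\]
Every term is positive, because $y^{2H}$ is strictly concave.

\step{Step 2: Covariances.} For fixed $s<t$ and $m=(\la(t)-\la(s))/\Delta$, scaling and dominated convergence give
\begin{equation}\label{e.var}
n^{2H+1}\mE\big[Q_{st}(x)^2\big]=T^{2H+1}\Delta\sum_{|k|<m}(m-|k|)\,\mu(k)\longrightarrow\kappa^2(t-s).
\end{equation}
The covariances between distinct components of $Y_n$ tend to zero by Lemma~\ref{lem.mono}\,(ii). For $w\in[0,T]$, the function $f(u)=\mE[x_wx_u]$ has bounded variation, so $|\mE[x_wQ_{st}(x)]|=|Q_{st}(f)|\le K\Delta$. Hence $\mE[x_wY_n]=O(n^{H-1/2})\to0$.

\step{Step 3: Conclusion.} By Step 2, the Gaussian vector $(Y_n,x_{w_1},\dots,x_{w_N})$ converges in law to $(Y,x_{w_1},\dots,x_{w_N})$ for any $w_1,\dots,w_N$. For $\xi\in\RR^M$ put $X_n=e^{\mathbf i\xi\cdot Y_n}-\mE[e^{\mathbf i\xi\cdot Y}]$, where $\mathbf i=\sqrt{-1}$. Since $|FX_n|\le2|F|$, it follows that $\mE[FX_n]\to0$ for every monomial $F$. By Lemma~\ref{lem.weak} the same holds for $F=e^{\mathbf i\eta\cdot Z}$, for any $\cf$-measurable random vector $Z$ and any $\eta$. Thus the characteristic function of $(Y_n,Z)$ converges to that of $(Y,Z)$.
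\end{proof}

\subsection{Controlled weights}\label{section.general}
For $0\le s<t\le T$ define
\[
\ce^{z,n}_\ell(s,t)=\sum_{s\le t_k<t}\sum_{j=1}^\ell z^{(j-1)}_{t_k}\int_{t_k}^{t_{k+1}}x^j_{t_ku}\,du,
\qquad
\ce^z(s,t)=c_H^{1/2}T^{H+1/2}\int_s^tz_u\,dW_u .
\]
The following is \cite[Theorem~3.5]{Liu}. There $\ell$ is the least integer with $\ell H>1/2$; the proof below works for every such integer.

\begin{theorem}\label{thm.main}
Let $\ell\in\NN$ satisfy $\ell H>1/2$.

\noindent{\rm(i)} Assume that $\bfz$ is controlled by $(x,\ell,H-\ep)$ in $L_p$ for all $\ep\in(0,H)$ and $p\ge1$. Then for each $p\ge1$ there is a constant $K$ such that, for all $n$ and all $s<t$ in $\grid$,
\[
|\ce^{z,n}_\ell(s,t)|_{L_p}\le K(1/n)^{H+1/2}(t-s)^{1/2}.
\]

\noindent{\rm(ii)} Assume that $\bfz$ is controlled by $(x,\ell,H)$ almost surely. Then the finite dimensional distributions of $n^{H+1/2}\ce^{z,n}_\ell$ converge stably to those of $\ce^z$.
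\end{theorem}

\begin{proof}
Fix $\al\in(\frac1{2\ell},H)$ and set $\theta=\ell\al+\frac12>1$. In Steps 1--3 we assume that
\begin{equation}\label{e.hyp}
\bfz\text{ is controlled by }(x,\ell,\al)\text{ in }L_p\text{ for every }p\ge1 .
\end{equation}
This holds under the hypothesis of (i). Step 4 reduces (ii) to this case.

\step{Step 1: Local expansion and proof of (i).} For $s<t$ in $\grid$ define $\crr_{st}$ by
\begin{equation}\label{e.exp}
\ce^{z,n}_\ell(s,t)=\sum_{j=1}^\ell z^{(j-1)}_s\ce^x_j(s,t)+\crr_{st}.
\end{equation}
Then $\crr_{t_kt_{k+1}}=0$. The sum on the right equals $Q_{st}(P_s(x))$, where $P_s$ is the random polynomial
\[
P_s(y)=\sum_{j=1}^\ell z^{(j-1)}_s\frac{(y-x_s)^j}{j!}.
\]
For $s<u$ and $1\le j\le\ell$, relation \eqref{e.r} says that the $j$th derivative of $P_u-P_s$ at the point $x_u$ is $r^{(j-1)}_{su}$. We expand $P_u-P_s$ around $x_u$. Since $\ce^{z,n}_\ell$ and $Q$ are additive and $Q$ vanishes on constants, we get, for $s<u<t$ in $\grid$,
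\[
\crr_{st}-\crr_{su}-\crr_{ut}=Q_{ut}\big(P_u(x)-P_s(x)\big)=\sum_{j=1}^\ell r^{(j-1)}_{su}\,\ce^x_j(u,t).
\]
By H\"older's inequality, \eqref{e.hyp} and \eqref{e.mono}, the $j$th term has $L_p$-norm at most
\[
K(1/n)^{H+1/2}(t-s)^{(\ell-j+1)\al+1/2+(j-1)H}\le K(1/n)^{H+1/2}(t-s)^\theta .
\]
Lemma~\ref{lem.sew} now gives
\begin{equation}\label{e.R}
|\crr_{st}|_{L_p}\le K(1/n)^{H+1/2}(t-s)^\theta .
\end{equation}
Inserting \eqref{e.zreg}, \eqref{e.mono} and \eqref{e.R} in \eqref{e.exp} proves (i).

\step{Step 2: Removal of the nonlinear terms.} Fix a partition $\pi:0=u_0<\dots<u_M=T$ with mesh $|\pi|$, and let $n$ be so large that the points $\la(u_l)$ are distinct. For $\tau\in\pi$, we apply \eqref{e.exp} on each block $[\la(u_l),\la(u_{l+1})]$ and obtain
\begin{equation}\label{e.blocks}
\ce^{z,n}_\ell(0,\tau)=\sum_{u_l<\tau}\Big(z_{\la(u_l)}Q_{u_lu_{l+1}}(x)+D_l+\crr_{\la(u_l)\la(u_{l+1})}\Big),
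\end{equation}
where
\[
D_l=\sum_{j=2}^\ell z^{(j-1)}_{\la(u_l)}\,\ce^x_j(u_l,u_{l+1}).
\]
By \eqref{e.zreg}, the products $z^{(i-1)}_{\la(u_l)}z^{(j-1)}_{\la(u_{l'})}$ converge in $L_2$ as $n\to\infty$. Lemma~\ref{lem.mono}\,(ii) therefore shows that $n^{2H+1}\mE[D_lD_{l'}]\to0$ for $l\ne l'$. Only the squares remain. As $D_l$ involves only degrees $j\ge2$, the bounds \eqref{e.zreg} and \eqref{e.mono} give
\[
\limsup_{n\to\infty}n^{2H+1}\Big|\sum_{u_l<\tau}D_l\Big|^2_{L_2}\le K\sum_l(u_{l+1}-u_l)^{1+2H}\le K|\pi|^{2H}.
\]
By \eqref{e.R} and the triangle inequality, the sum of the terms $\crr$ in \eqref{e.blocks}, multiplied by $n^{H+1/2}$, has $L_2$-norm at most $K|\pi|^{\theta-1}$ in the limit. Finally, \eqref{e.zreg} and \eqref{e.mono} allow us to replace $z_{\la(u_l)}$ by $z_{u_l}$ in the first term. Writing $V_{n,\pi}(\tau)=n^{H+1/2}\sum_{u_l<\tau}z_{u_l}Q_{u_lu_{l+1}}(x)$, we have shown that
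\begin{equation}\label{e.approx}
\limsup_{n\to\infty}\big|n^{H+1/2}\ce^{z,n}_\ell(0,\tau)-V_{n,\pi}(\tau)\big|_{L_2}\le K\big(|\pi|^H+|\pi|^{\theta-1}\big).
\end{equation}

\step{Step 3: Convergence under \eqref{e.hyp}.} Fix $\tau_1,\dots,\tau_d\in(0,T]$. By additivity it is enough to show that $X_n=(n^{H+1/2}\ce^{z,n}_\ell(0,\tau_i))_{i\le d}$ converges stably to $X=(\ce^z(0,\tau_i))_{i\le d}$. Let $\pi$ contain every $\tau_i$. By Lemma~\ref{lem.gauss}, the vector $(V_{n,\pi}(\tau_i))_{i\le d}$ converges stably to $(V_\pi(\tau_i))_{i\le d}$, where
\[
V_\pi(\tau)=\kappa\sum_{u_l<\tau}z_{u_l}(W_{u_{l+1}}-W_{u_l}).
\]
The It\^o isometry and \eqref{e.zreg} give $|V_\pi(\tau_i)-\ce^z(0,\tau_i)|_{L_2}\le K|\pi|^\al$. Let $Z$ be an $\cf$-measurable random vector and $f$ a bounded Lipschitz function. Together with \eqref{e.approx}, these facts yield
\[
\limsup_{n\to\infty}\big|\mE f(X_n,Z)-\mE f(X,Z)\big|\le K\big(|\pi|^H+|\pi|^{\theta-1}+|\pi|^\al\big).
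\]
The left side does not depend on $\pi$, so it is zero.

\step{Step 4: Proof of (ii).} Take $\ep=H-\al$ in Definition~\ref{def.control}. Since $(\ell-k)H-\ep\ge(\ell-k)\al$, there is a finite random variable $G$ such that, almost surely, $|z^{(k)}_0|\le G$ and $|r^{(k)}_{st}|\le G(t-s)^{(\ell-k)\al}$ for all $k,s,t$. The remainders are linear in $\bfz$, so $\mathbf 1_{\{G\le N\}}\bfz$ satisfies \eqref{e.hyp} for every $N$, and Step 3 applies to it. Replacing $\bfz$ by this process changes neither $X_n$ nor $X$ on $\{G\le N\}$. For the original weight we thus have
\[
\limsup_{n\to\infty}\big|\mE f(X_n,Z)-\mE f(X,Z)\big|\le4\sup|f|\cdot P(G>N).
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

\begin{remark}
As in \cite[Theorem~3.5]{Liu}, the partition is uniform. It is not enough that its mesh tend to zero. Take $\bfz=(1,0,\dots,0)$, and divide the two halves of $[0,T]$ into $m$ and $2m$ equal cells. By \eqref{e.var}, applied to each half, the ratio of the variances of the two half sums tends to $2^{2H+1}$. For $\ce^z$ this ratio is $1$.
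\end{remark}

We close with the application to Riemann sums, which is \cite[Theorem~3.6]{Liu} and is deduced in the same way as there.

\begin{theorem}\label{thm.integral}
Let $\ell H>1/2$, and let $(z,z',\dots,z^{(\ell)})$ be controlled by $(x,\ell+1,H)$ almost surely. Then the finite dimensional distributions of
\[
U^n_{st}=n^{H+1/2}\Big(\int_s^tz_u\,du-\frac Tn\sum_{s\le t_k<t}z_{t_k}\Big)
\]
converge stably to those of $c_H^{1/2}T^{H+1/2}\int_s^tz'_u\,dW_u$.
\end{theorem}

\begin{proof}
The difference in parentheses is $Q_{st}(z)+O(1/n)$ almost surely. By \eqref{e.r}, for every $\ep>0$,
\[
Q_{st}(z)-\ce^{z',n}_\ell(s,t)=\sum_{s\le t_k<t}\int_{t_k}^{t_{k+1}}r^{(0)}_{t_ku}\,du=O\big(n^{-(\ell+1)H+\ep}\big)\quad\text{almost surely}.
\]
For small $\ep$ both errors are $o(n^{-H-1/2})$. Since $(z',\dots,z^{(\ell)})$ is controlled by $(x,\ell,H)$ almost surely, Theorem~\ref{thm.main}\,(ii) gives the result.
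\end{proof}

\end{document}
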